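\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,latexsym}
\usepackage[hidelinks]{hyperref}
\usepackage{xspace}
\usepackage{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}{\normalfont\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\renewcommand{\phi}{\varphi}
\newcommand{\Clo}{\ensuremath{\mathsf{Clo}}\xspace}
\newcommand{\CloCut}{\ensuremath{\mathsf{Clo}+\mathsf{cut}}\xspace}
\newcommand{\Koz}{\ensuremath{\mathsf{Koz}}\xspace}
\newcommand{\Kozm}{\ensuremath{\mathsf{Koz}^-}\xspace}
\newcommand{\Kozs}{\ensuremath{\mathsf{Koz}_{\mathsf{s}}}\xspace}
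\newcommand{\Kozsm}{\ensuremath{\mathsf{Koz}_{\mathsf{s}}^-}\xspace}
\newcommand{\RuEta}{\ensuremath{\mathsf{R}_{\eta}}\xspace}
\newcommand{\RuInd}{\ensuremath{\mathsf{ind}}\xspace}
\newcommand{\RuInds}{\ensuremath{\mathsf{ind}_{\mathsf{s}}}\xspace}
\newcommand{\RuDeep}{\ensuremath{\lor_{\mathsf{d}}}\xspace}
\newcommand{\RuCut}{\ensuremath{\mathsf{cut}}\xspace}
\newcommand{\dx}{\mathsf{x}}
\newcommand{\dia}{\Diamond}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Clos}{\mathsf{Clos}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\std}[1]{\lVert #1\rVert}
\newcommand{\tr}[1]{^{\langle #1\rangle}}

\title{A note on the incompleteness of Kozen's system without cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kloibhofer showed that Afshari \& Leigh's cyclic system \Clo for the modal $\mu$-calculus is incomplete, and left open the completeness of their cut-free system \Kozsm, into which \Clo embeds.
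We prove that \Kozsm is incomplete, and that so is Kozen's axiomatisation without cut.
The counterexample is a $\mu$-free sequent with a single fixpoint formula.
More generally, completeness is not restored by allowing analytic cuts together with cuts on all formulas whose fixpoints recur through a bounded number of modalities.
\end{abstract}

\section{Introduction}

Afshari \& Leigh \cite{Afshari2017} present Kozen's axiomatisation \cite{Kozen1983} of the modal $\mu$-calculus as a sequent calculus \Koz. They single out its cut-free fragment \Kozm and a cut-free system \Kozsm with a stronger induction rule. Their argument for the completeness of \Kozsm embeds the cyclic system \Clo into it, but Kloibhofer \cite{Kloibhofer2023} found a valid sequent that \Clo does not prove. This leaves the status of \Kozsm undecided, and he names it as a candidate for a complete calculus that is finitary, well-founded and cut-free. Walukiewicz's completeness proof for \Koz \cite{Walukiewicz2000} and its recent reconstructions \cite{Afshari2025,Tamura2026} use cut. Whether \Koz is complete without it is stated as an open problem in \cite{AfshariKloibhofer2025}.

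We answer both questions in the negative. We define valid sequents $\Phi_N$, each containing just one fixpoint formula, and prove the following. Here the \emph{width} of a fixpoint formula counts the modal operators that take part in its recursion; the fixpoints of $\mathsf{CTL}$ have width $1$.
\begin{enumerate}
	\item Neither \Kozm nor \Kozsm proves $\Phi_3$, even if analytic cuts and cuts on $\mathsf{CTL}$ formulas are allowed (Corollary \ref{cor.main}).
	\item If $k\geq 1$ and $N>2^k$ is prime, then every proof of $\Phi_N$ in \Kozsm with cut has a non-analytic cut on a formula containing a fixpoint of width greater than $k$ (Theorem \ref{thm.main}). So no bound on the size of non-analytic cuts, and no finite stock of auxiliary fixpoint connectives, yields a complete system.
	\item \Clo stays incomplete when analytic cuts and cuts on flat formulas of bounded width are added (Theorem \ref{thm.clo}). The case without cuts is Kloibhofer's theorem.
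	\item There is a flat modal fixpoint logic, in the sense of \cite{Santocanale2010}, whose Kozen--Park axiomatisation is incomplete (Proposition \ref{prop.flat}).
\end{enumerate}

Kloibhofer's argument inspects all possible proofs of his sequent. This is hard to do for \Kozsm, whose induction rule creates new fixpoint formulas without bound. We argue semantically instead, using the interpretation of fixpoints over admissible sets studied by Ambler, Kwiatkowska \& Measor \cite{Ambler1995}. In a similar spirit, Berardi \& Tatsuta \cite{Berardi2019} used a Henkin model to separate inductive from cyclic proofs in first-order logic. From \cite{Kloibhofer2023} we take the idea of a sequent in which one trace is repeatedly cut off and replaced by a copy of another.

\section{Preliminaries}

This section sets up the syntax, the proof systems and the non-standard semantics. For background, including evaluation games, see \cite{Venema2023}.

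\subsection{Modal $\mu$-calculus}

We work with formulas in negation normal form,
\[
\phi \;::=\; p \mid \overline{p} \mid x \mid \phi\lor\phi \mid \phi\land\phi \mid \dia\phi \mid \Box\phi \mid \mu x.\phi \mid \nu x.\phi ,
\]
where $p$ ranges over propositional variables and $x$ over formal variables. The letter $\eta$ stands for $\mu$ or $\nu$. A formula without free formal variables is \emph{closed}, and a \emph{sequent} is a finite set of closed formulas, read disjunctively. The \emph{negation} $\overline{\phi}$ arises from $\phi$ by exchanging $p$ with $\overline p$, $\lor$ with $\land$, $\dia$ with $\Box$ and $\mu$ with $\nu$. For a sequent $\Gamma$ let $\overline{\Gamma}$ be the conjunction of the negations of its members, or $p\lor\overline p$ if $\Gamma$ is empty.

The \emph{unfolding} of $\eta x.\phi$ is $\phi[\eta x.\phi/x]$. The \emph{closure} $\Clos(\Gamma)$ consists of the formulas reached from $\Gamma$ by repeatedly unfolding fixpoint formulas and passing to direct subformulas of Boolean and modal formulas.

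\subsection{\Koz proofs}

\begin{figure}[htb]
\begin{gather*}
\mathsf{Ax}\colon\ \frac{}{\phi,\overline{\phi}}
\qquad
\mathsf{R}_{\lor}\colon\ \frac{\Gamma,\phi,\psi}{\Gamma,\phi\lor\psi}
\qquad
\mathsf{R}_{\land}\colon\ \frac{\Gamma,\phi\qquad\Gamma,\psi}{\Gamma,\phi\land\psi}
\\[2ex]
\mathsf{R}_{\mathsf w}\colon\ \frac{\Gamma}{\Gamma,\phi}
\qquad
\mathsf{R}_{\Box}\colon\ \frac{\Gamma,\phi}{\dia\Gamma,\Box\phi}
\qquad
\RuEta\colon\ \frac{\Gamma,\phi[\eta x.\phi/x]}{\Gamma,\eta x.\phi}
\\[2ex]
\RuInd\colon\ \frac{\Gamma,\phi[\overline{\Gamma}/x]}{\Gamma,\nu x.\phi}
\qquad
\RuInds\colon\ \frac{\Gamma,\nu x.\phi[\overline{\Gamma}\lor x/x]}{\Gamma,\nu x.\phi}
\\[2ex]
\RuDeep\colon\ \frac{\Gamma,\phi(\alpha),\phi(\beta)}{\Gamma,\phi(\alpha\lor\beta)}
\qquad
\RuCut\colon\ \frac{\Gamma,\phi\qquad\Gamma,\overline{\phi}}{\Gamma}
\end{gather*}
\caption{Rules of \Kozs}
\label{fig.Koz}
\end{figure}

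\begin{definition}
A \emph{\Kozs proof} is a finite tree of sequents built by the rules of Figure \ref{fig.Koz}. The system \Koz omits \RuInds, the system \Kozsm omits \RuCut, and \Kozm omits both. A cut on $\phi$ is \emph{analytic} if $\phi$ or $\overline\phi$ lies in the closure of its conclusion or of the end-sequent.
\end{definition}

We read the rules of \cite{Afshari2017} liberally, which only strengthens an unprovability result. The axiom is available for all formulas, \Kozsm has both induction rules, and the principal formula may belong to $\Gamma$. In the deep disjunction rule \RuDeep, the context $\phi(\cdot)$ may have any number of holes and may bind variables of $\alpha$ and $\beta$.

\begin{theorem}[Kozen \cite{Kozen1983}, Walukiewicz \cite{Walukiewicz2000}]\label{thm.wal}
A sequent is provable in \Koz iff it is valid.
\end{theorem}

\subsection{General models}

For $S\subseteq W\times W$ and $U\subseteq W$ let $\langle S\rangle U$ be the set of worlds with an $S$-successor in $U$. A \emph{general model} is a Kripke model $(W,R,V)$ together with a Boolean algebra $\calA$ of subsets of $W$ that contains every $V(p)$ and is closed under $\langle R\rangle$. The members of $\calA$ are called \emph{admissible}.

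Let $\sigma$ assign subsets of $W$ to the formal variables. We write $\std{\phi}_\sigma$ for the usual meaning of $\phi$ in $(W,R,V)$. The \emph{value} $\sem{\phi}_\sigma$ is defined by the same clauses, except that
\begin{align*}
\sem{\nu x.\phi}_\sigma &= \bigcup\{U\in\calA \mid U\subseteq\sem{\phi}_{\sigma[x\mapsto U]}\},\\
\sem{\mu x.\phi}_\sigma &= \bigcap\{U\in\calA \mid \sem{\phi}_{\sigma[x\mapsto U]}\subseteq U\}.
\end{align*}
Values need not be admissible. Still, the usual inductions on formulas show three facts. Values are monotone, both in $\sigma$ and in the values of subformulas. If no variable is captured, then $\sem{\phi[\psi/x]}_\sigma=\sem{\phi}_{\sigma[x\mapsto\sem{\psi}_\sigma]}$. And $\sem{\overline\phi}=W\setminus\sem{\phi}$ for closed $\phi$. A sequent \emph{holds} in the general model if the values of its members cover $W$.

\begin{proposition}\label{prop.sound}
Fix a general model and an instance of a rule of \Kozs in which all members of the premises and the conclusion have admissible values. If the premises hold, then so does the conclusion.
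\end{proposition}
\begin{proof}
The rule \RuDeep follows from monotonicity, so only the three fixpoint rules need an argument. Let $f(U)=\sem{\phi}_{[x\mapsto U]}$ and $Y=\sem{\eta x.\phi}$. The set $G=\sem{\overline\Gamma}$ is admissible, and we have to show $G\subseteq Y$.

By monotonicity, $f(Y)\subseteq Y$ if $\eta=\mu$, and $Y\subseteq f(Y)$ if $\eta=\nu$. The premise of \RuEta says $G\subseteq f(Y)$, which settles the case $\eta=\mu$. For $\eta=\nu$ we have $f(Y)\subseteq f(f(Y))$, and $f(Y)$ is admissible, so again $f(Y)\subseteq Y$.

The premise of \RuInd says $G\subseteq f(G)$, whence $G\subseteq Y$. The premise of \RuInds says $G\subseteq Y'$, where $Y'=\sem{\nu x.\phi[\overline\Gamma\lor x/x]}$ is admissible. Then $Y'\subseteq f(G\cup Y')=f(Y')$, and so $G\subseteq Y'\subseteq Y$.
\end{proof}

\section{Incompleteness of \Kozsm}

We define the sequents $\Phi_N$ and check their validity. We then isolate a class $\calL$ of formulas that a proof of $\Phi_N$ can only leave through a cut, and build a general model in which all of $\calL$ has admissible values while $\Phi_N$ fails.

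Throughout, $k\geq 1$ is an integer and $N>2^k$ is a prime. The smallest case is $k=1$ and $N=3$.

\subsection{Definition of $\Phi_N$}

Fix propositional variables $p,q,r$, write $\dia^i$ for a string of $i$ diamonds, and put
\begin{align*}
\delta &\;\equiv\; r\land\Box\bigl(\overline r\lor(\overline p\land\overline q)\bigr),\\
\xi_N &\;\equiv\; \nu x.\bigl(\delta\lor\dia(p\land x)\lor\dia^N(q\land x)\bigr),\\
\Phi_N &\;=\; \overline r,\ \xi_N,\ \dia\xi_N,\ \dots,\ \dia^{N-1}\xi_N .
\end{align*}
The formula $\delta$ describes an $r$-world that has no successor satisfying $r\land(p\lor q)$. The formula $\xi_N$ says that, by jumping one step to a $p$-world or $N$ steps to a $q$-world, one can either reach $\delta$ or go on forever.

\subsection{Validity}

\begin{lemma}\label{lem.valid}
$\Phi_N$ is valid.
\end{lemma}
\begin{proof}
Suppose that all members of $\Phi_N$ are false at a world $w_0$ of a Kripke model. We construct a path $w_0,w_1,\dots$ on which $r$ is true and $\xi_N$ is false everywhere.

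Given $w_0,\dots,w_{i-1}$, the formula $\delta$ is false at $w_{i-1}$, so $w_{i-1}$ has a successor $w_i$ satisfying $r\land(p\lor q)$. If $i<N$, then $\xi_N$ is false at $w_i$ because $\dia^i\xi_N$ is false at $w_0$. If $i\geq N$, let the \emph{parent} of $i$ be $i'=i-1$ if $w_i$ satisfies $p$, and $i'=i-N$ otherwise. Truth of $\xi_N$ at $w_i$ would imply its truth at $w_{i'}$, so $\xi_N$ is false at $w_i$.

The parent function makes $\Nat$ a finitely branching forest with roots $0,\dots,N-1$. By K\H{o}nig's lemma there is an infinite branch $i_0<i_1<\cdots$. The set $\{w_{i_0},w_{i_1},\dots\}$ is a post-fixpoint of the body of $\xi_N$. Hence $\xi_N$ is true at $w_{i_0}$, a contradiction.
\end{proof}

\subsection{Proof idea}

Consider the path $0,1,2,\dots$ with $p$ true on a sparse set $E$ and $q$ true elsewhere. The jumps of $\xi_N$ run in $N$ lanes, one for each residue modulo $N$. At each element of $E$ one lane is cut off and restarted from its neighbour. We choose $E$ so that only the lane of the multiples of $N$ goes on forever. Then every non-empty post-fixpoint of the body of $\xi_N$ is an infinite set of multiples of $N$. If no such set is admissible, the value of $\xi_N$ is empty.

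It remains to keep the formulas of a proof from defining such a set. A fixpoint of width at most $k$ acts on the path like an automaton with at most $2^k$ states, so it cannot count modulo $N$. The formulas that \RuInds creates from $\xi_N$ are more dangerous: they express that some given set can be reached by jumps, and this does separate the lanes. We therefore add detours from late positions back to early positions in the dying lanes. These create no new infinite sequences of jumps along the path, but they make reachability by jumps almost trivial.

\subsection{The formulas in a proof of $\Phi_N$}

The \emph{skeleton} of a closed fixpoint formula is obtained by replacing each maximal closed proper subformula by a fresh formal variable. Its \emph{width} is the number of occurrences of modal operators in the skeleton. For example, $\mu x.(\psi\lor(\chi\land\Box x))$ has width $1$ for all closed $\psi,\chi$, and $\xi_N$ has width $N+1$.

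\begin{definition}
Consider a formula $\nu x.\alpha$, where $\alpha$ is generated by
\[
\alpha \;::=\; x \mid \gamma \mid \alpha\lor\alpha \mid \dia\alpha \mid p\land\alpha \mid q\land\alpha
\qquad(\gamma\text{ closed}).
\]
The \emph{word} of a free occurrence of $x$ in $\alpha$ lists the operators $\dia$, $p\land{}$ and $q\land{}$ on the way from the root of $\alpha$ to that occurrence. We call $\nu x.\alpha$ a \emph{jump formula} if all its words are among
\[
\dia,\qquad \dia p,\qquad \dia^N,\qquad \dia^N q .
\]
The class $\calL=\calL_{k,N}$ consists of the closed formulas in which every closed fixpoint subformula has width at most $k$, is a jump formula, or is the negation of a jump formula.
\end{definition}

Since $\xi_N$ is a jump formula, $\Phi_N\subseteq\calL$. Note that the skeleton of a jump formula, or of its negation, contains only one binder.

\begin{lemma}\label{lem.closure}
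\leavevmode
\begin{enumerate}
	\item $\calL$ is closed under $\lor$, $\land$, $\dia$, $\Box$, negation and taking closed subformulas.
	\item If $\eta x.\phi$ and $\gamma$ are in $\calL$, then so is $\phi[\gamma/x]$.
	\item If $\nu x.\phi$ and $\gamma$ are in $\calL$, then so is $\nu x.\phi[\gamma\lor x/x]$.
	\item If $\phi\in\calL$, and $\phi'$ arises by replacing an occurrence of $\alpha\lor\beta$ in $\phi$ by $\alpha$ or by $\beta$, then $\phi'\in\calL$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is immediate.

For item 2, let $\theta'$ be a closed fixpoint subformula of $\phi[\gamma/x]$ that is not already a subformula of $\gamma$ or of $\phi$. Then $\theta'=\theta[\gamma/x]$ for a fixpoint subformula $\theta$ of $\phi$ containing an occurrence of $x$ that is free in $\phi$. So the binder of $\theta$ is a second binder in the skeleton of $\eta x.\phi$, and $\eta x.\phi$ must have width at most $k$. Every modal operator in the skeleton of $\theta'$ comes from the skeleton of $\eta x.\phi$. Hence $\theta'$ has width at most $k$.

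In item 3, the only new closed fixpoint subformula is $\nu x.\phi[\gamma\lor x/x]$ itself. It has the same width as $\nu x.\phi$. If $\nu x.\phi$ is a jump formula, it is a jump formula with the same words.

For item 4, let $\theta'$ be a closed fixpoint subformula of $\phi'$, and let $\theta$ be the subformula of $\phi$ that starts at the same binder. Let $\theta_1$ be the smallest closed subformula of $\phi$ containing this occurrence of $\theta$. It is a fixpoint formula, and the binder of $\theta$ lies in its skeleton. Deleting a disjunct keeps closed formulas closed, so every modal operator in the skeleton of $\theta'$ comes from the skeleton of $\theta_1$. We are therefore done if $\theta_1$ has width at most $k$.

Otherwise $\theta_1$ is a jump formula or the negation of one, and $\theta=\theta_1$. Deleting a disjunct from a jump formula gives a jump formula with no new words. Deleting a disjunct from its negation amounts to deleting a conjunct from the jump formula. This either changes a closed part $\gamma$, or replaces some $p\land\alpha$ or $q\land\alpha$ by one of its conjuncts. In the latter case some words disappear or lose a letter $p$ or $q$. The result is again a jump formula.
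\end{proof}

\begin{lemma}\label{lem.inL}
Let $\pi$ be a \Kozs proof of $\Phi_N$ in which every cut is analytic or has its cut formula in $\calL$. Then every sequent of $\pi$ is contained in $\calL$.
\end{lemma}
\begin{proof}
We go upwards from the root and use Lemma \ref{lem.closure}. By item 1, $\Gamma\subseteq\calL$ implies $\overline\Gamma\in\calL$. Item 2 covers \RuEta and \RuInd, item 3 covers \RuInds, and repeated use of item 4 covers \RuDeep. By items 1 and 2, $\Gamma\subseteq\calL$ implies $\Clos(\Gamma)\subseteq\calL$, which covers analytic cuts. The remaining rules only need item 1.
\end{proof}

\subsection{Regular sets}

We first describe the admissible subsets of the path $\Nat$. Put $K=(N-1)!$. Then $K\geq2$ is coprime to $N$, and
\begin{equation}\label{eq.idem}
h^{2K}=h^K\quad\text{for every self-map $h$ of a set with fewer than $N$ elements.}
\end{equation}
Indeed, after $K$ steps every orbit of $h$ has entered a cycle, and the length of that cycle divides $K$.

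By the Chinese remainder theorem we can choose $0<e_0<e_1<\cdots$ such that $K^n$ divides $e_n$ and, modulo $N$,
\[
e_n\equiv n\ \text{ if } N\nmid n,\qquad\qquad e_n\equiv 1\ \text{ if } N\mid n .
\]
Let $E=\{e_n\mid n\in\Nat\}$, and let $D$ be the set of natural numbers not divisible by $N$. Then $E\subseteq D$, and $E$ meets every non-zero residue class modulo $N$ infinitely often. The gap $\ell_n=e_n-e_{n-1}$ is a positive multiple of $K^{n-1}$, so it tends to infinity.

For $m\in\Nat$ let $n$ be least with $m\leq e_n$, and write $m=e_n-j$. If $M$ is a power of $K$, the \emph{$M$-type} of $m$ is
\[
\bigl(n\bmod M,\ \ j\bmod M,\ \ \min(j,M)\bigr).
\]

\begin{definition}
A function $a$ from $\Nat$ to a finite set is \emph{regular} if there is a power $M$ of $K$ such that, for all sufficiently large $m$, the value $a(m)$ depends only on the $M$-type of $m$. A subset of $\Nat$ is \emph{regular} if its characteristic function is.
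\end{definition}

If $M$ witnesses regularity, then so does every larger power of $K$. Hence any function of finitely many regular functions is regular. In particular the regular sets form a Boolean algebra. It contains $E$ and all finite sets.

\begin{lemma}\label{lem.regular}
\leavevmode
\begin{enumerate}
	\item If $a$ is regular, then so is $m\mapsto a(m+1)$.
	\item Every infinite regular set meets $D$.
	\item Let $a$ be regular, let $|\Sigma|<N$ and let $v\colon\Nat\to\Sigma$. If there is a function $g$ with $v(m)=g(a(m),v(m+1))$ for all large $m$, then $v$ is regular.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, write $m=e_n-j$ as above. If $j>0$, then $m+1=e_n-(j-1)$. If $j=0$ and $m$ is large, then $m+1=e_{n+1}-(\ell_{n+1}-1)$ has $M$-type $((n+1)\bmod M,\,M-1,\,M)$. So the $KM$-type of a large $m$ determines the $M$-type of $m+1$.

For item 2, let $B$ be infinite and regular with witness $M$, and pick a large element $e_n-j$ of $B$, written as above. For all large $n'\equiv n\pmod M$, the number $e_{n'}-j$ has the same $M$-type and so lies in $B$. As $M$ and $N$ are coprime, there are such $n'$ with $n'\equiv1$ and with $n'\equiv 2$ modulo $N$. Thus $B$ has elements congruent to $1-j$ and to $2-j$ modulo $N$, and one of them is in $D$.

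For item 3, let $M$ witness the regularity of $a$. There are maps $g_{n,j}\colon\Sigma\to\Sigma$, for $n,j\in\Nat$, which depend only on $n\bmod M$, $j\bmod M$ and $\min(j,M)$, such that $v(e_n-j)=g_{n,j}(v(e_n-j+1))$ for large $n$ and $j<\ell_n$. Put $G_{n,j}=g_{n,j}\circ\dots\circ g_{n,0}$ and $s_n=v(e_n+1)$. Then
\begin{equation}\label{eq.block}
v(e_n-j)=G_{n,j}(s_n)\qquad\text{for large $n$ and $0\leq j<\ell_n$.}
\end{equation}
Let $h_n=g_{n,2M-1}\circ\dots\circ g_{n,M}$. For $j=tM+u$ with $t\geq1$ and $0\leq u<M$ we have
\[
G_{n,j}=(g_{n,M+u}\circ\dots\circ g_{n,M})\circ h_n^{\,t-1}\circ G_{n,M-1}.
\]
By \eqref{eq.idem}, for $t>K$ the map $h_n^{\,t-1}$ depends on $t$ only through $t\bmod K$. Put $M'=K^2M$. It follows that $G_{n,j}$ depends only on $n\bmod M$, $j\bmod M'$ and $\min(j,M')$.

For large $n$ we have $\ell_n-1\geq M'$ and $\ell_n-1\equiv-1\pmod{M'}$. So \eqref{eq.block} with $j=\ell_n-1$ gives $s_{n-1}=G_{n,2M'-1}(s_n)$. Composing $M$ of these equations yields $s_n=F_n(s_{n+M})$, for a map $F_n\colon\Sigma\to\Sigma$ that depends only on $n\bmod M$. Using \eqref{eq.idem} again, we get for large $n$
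\[
s_n=F_n^{2K}(s_{n+2KM})=F_n^{K}(s_{n+2KM})=s_{n+KM}.
\]
Hence $s_n$ eventually depends only on $n\bmod M'$. By \eqref{eq.block}, $v(m)$ eventually depends only on the $M'$-type of $m$.
\end{proof}

\subsection{A general model refuting $\Phi_N$}

For natural numbers write $m\leadsto m'$ if either $m'=m+1\in E$ or $m'=m+N\notin E$.

Consider a $\leadsto$-sequence that starts in $D$. A step of the second kind preserves the residue modulo $N$. A step of the first kind raises it by one and ends in $E\subseteq D$. So the sequence stays in $D$ and has at most $N-2$ steps of the first kind. It cannot end in infinitely many steps of the second kind, because $E$ meets every non-zero residue class infinitely often. Hence it is finite. By K\H{o}nig's lemma, only finitely many numbers are reachable from any $d\in D$. Let $\tp(d)\geq d$ be the largest of them.

\begin{definition}
The model $\bbM$ has the worlds $W=\Nat\cup(D\times\{1,\dots,N\})$. For $m\in\Nat$ and $d\in D$, the relation $R$ has the edges
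\begin{gather*}
m\to m+1,\qquad\qquad (d,N)\to(d,N-1)\to\dots\to(d,1)\to d,\\
m\to(d,N)\quad\text{if } m\geq\tp(d)+N .
\end{gather*}
Let $H=\{(d,N)\mid d\in D\}$. We put $V(p)=E$, $V(q)=(\Nat\setminus E)\cup H$ and $V(r)=\Nat$; other propositional variables are false everywhere. A set $U\subseteq W$ is admissible if $U\cap\Nat$ is regular.
\end{definition}

This is a general model. Indeed, $\Nat\cap\langle R\rangle U$ is the union of $\{m\mid m+1\in U\}$ and a set that is empty or cofinite, so Lemma \ref{lem.regular}(1) applies. Note also that every world has a successor. From now on all values are taken in $\bbM$.

Write $w\,J_p\,w'$ if $w\,R\,w'$ and $w'\in V(p)$, and write $w\,J_q\,w'$ if $w\,R^N w'$ and $w'\in V(q)$. Let $J=J_p\cup J_q$. Every $J$-step ends in $\Nat\cup H$, and the $J$-steps that start there are as follows.
\begin{itemize}
	\item[(J1)] For $m\in\Nat$ we have $m\,J\,w$ iff $m\leadsto w$, or $w=(d,N)$ with $\tp(d)<m$. In the latter case $m\,J_q\,w$.
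	\item[(J2)] We have $(d,N)\,J\,w$ iff $w=d$ and $d\notin E$. In that case $(d,N)\,J_q\,w$.
\end{itemize}
Here (J2) is clear. For (J1), note that leaving $\Nat$ and returning to it takes $N+1$ edges. So a path of length $N$ from $m$ to $V(q)$ either stays in $\Nat$, or leaves it with its last edge $m+N-1\to(d,N)$. This edge exists iff $\tp(d)<m$.

\begin{lemma}\label{lem.wf}
If $U$ is admissible and $U\subseteq\langle J\rangle U$, then $U$ is empty.
\end{lemma}
\begin{proof}
By (J1) and (J2), an infinite $J$-sequence starting in $D$ would consist of $\leadsto$-steps within $D$ and of detours $m\,J\,(d,N)\,J\,d$ with $\tp(d)<m\leq\tp(m)$. The function $\tp$ does not increase along $\leadsto$ and decreases along detours. So there would be only finitely many detours, followed by an infinite $\leadsto$-sequence in $D$, which is impossible. Thus no infinite $J$-sequence starts in $D$, and by (J2) none starts in $H$.

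Every element of $U$ starts an infinite $J$-sequence within $U$, so $U$ is disjoint from $D\cup H$. From its second term on, such a sequence therefore lies in $\Nat$, and it increases by (J1). If $U$ were non-empty, $U\cap\Nat$ would be an infinite regular set disjoint from $D$. This contradicts Lemma \ref{lem.regular}(2).
\end{proof}

\begin{lemma}\label{lem.fails}
$\Phi_N$ does not hold in $\bbM$.
\end{lemma}
\begin{proof}
Every $r$-world $m$ has the successor $m+1$, which satisfies $r\land(p\lor q)$. So $\sem{\delta}=\varnothing$, and the body of $\xi_N$ defines the map $U\mapsto\langle J\rangle U$. By Lemma \ref{lem.wf}, $\sem{\xi_N}=\varnothing$. Hence the world $0$ lies in the value of no member of $\Phi_N$.
\end{proof}

\subsection{Admissibility of values}

We treat the two kinds of fixpoints in $\calL$ separately. Those of small width keep their usual meaning.

\begin{lemma}\label{lem.small}
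Let $\phi$ have at most $k$ occurrences of modal operators, and let $\sigma$ assign admissible sets. Then $\sem{\phi}_\sigma=\std{\phi}_\sigma$, and this set is admissible.
\end{lemma}
\begin{proof}
We first show that $\std{\phi}_\sigma$ is admissible; in this part truth refers to the usual semantics. Regard the free variables of $\phi$ as propositional variables. Every modal formula in $\Clos(\phi)$ stems from an occurrence of a modal operator in $\phi$, and each occurrence yields one such formula. So we can list them as $\triangle_1\theta_1,\dots,\triangle_{k'}\theta_{k'}$, with $k'\leq k$ and $\triangle_i\in\{\dia,\Box\}$. We use the following observation.
\begin{itemize}
	\item[$(*)$] If two worlds $w,w'$ agree on the propositional variables of $\phi$ and on all $\triangle_i\theta_i$, then they agree on all of $\Clos(\phi)$.
\end{itemize}
To see this, note that a play of the evaluation game stays at the same world until it reaches a modal formula. Up to that point, the verifier can copy at $w'$ a strategy that is winning at $w$. A play that never reaches a modal formula is then won just as it is at $w$. If a modal formula is reached, it is true at $w$, hence at $w'$, and she continues with a winning strategy for it.

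For $m\in\Nat$ let $a(m)$ list the truth values of the propositional variables of $\phi$ at $m$. The function $a$ is regular. Let $v(m)\in\{0,1\}^{k'}$ list the truth values of $\theta_1,\dots,\theta_{k'}$ at $m$. The successors of $m$ are $m+1$ and the members of a subset of $H$ that grows with $m$. Whether some member of this subset satisfies $\theta_i$ is therefore independent of $m$ for large $m$, and so is whether all its members do. Thus for large $m$ the truth values of the formulas $\triangle_i\theta_i$ at $m$ are a function of $v(m+1)$.

By $(*)$, for large $m$ both $v(m)$ and the truth value of $\phi$ at $m$ are functions of $a(m)$ and $v(m+1)$. Since $2^{k'}<N$, Lemma \ref{lem.regular}(3) shows that $v$ is regular. Then $\std{\phi}_\sigma\cap\Nat$ is regular by Lemma \ref{lem.regular}(1).

The equality $\sem{\phi}_\sigma=\std{\phi}_\sigma$ now follows by induction on $\phi$, for all admissible $\sigma$ at once. Let $\phi=\nu x.\psi$. By the induction hypothesis, the two maps defined by $\psi$ agree on admissible sets. The set $\std{\phi}_\sigma$ is an admissible post-fixpoint and contains all post-fixpoints, so it equals $\sem{\phi}_\sigma$. The case of $\mu$ is dual, and the other cases are trivial.
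\end{proof}

\begin{lemma}\label{lem.jump}
Let $\theta=\nu x.\alpha$ be a jump formula whose closed proper subformulas have admissible values. Then $\sem{\theta}$ is admissible.
\end{lemma}
\begin{proof}
The map $f(U)=\sem{\alpha}_{[x\mapsto U]}$ sends admissible sets to admissible sets. In particular $Q=f(\varnothing)$ is admissible. Associate the relations $R$, $J_p$, $R^N$, $J_q$ with the words $\dia$, $\dia p$, $\dia^N$, $\dia^Nq$, respectively. Let $S$ be the union of the relations associated with the words of $\theta$. As $\dia$, $p\land{}$ and $q\land{}$ distribute over unions,
\[
f(U)=Q\cup\langle S\rangle U .
\]
If one of the words is $\dia$ or $\dia^N$, then $f(W)=W$ and so $\sem{\theta}=W$. If $S$ is empty, then $\sem{\theta}=Q$. If $S=J_p$, then $\sem{\theta}$ is the value of $\nu x.(y\lor\dia(p\land x))$ under $y\mapsto Q$, which is admissible by Lemma \ref{lem.small}.

This leaves the case $J_q\subseteq S\subseteq J$. Let $L$ be the set of worlds from which $Q$ can be reached in zero or more $S$-steps, so that $f(L)=L$. We claim that $L$ is admissible. If $L$ contains some $(d,N)\in H$, then by (J1) it contains all $m>\tp(d)$, and the claim holds.

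Suppose then that $L\cap H=\varnothing$. By (J2), $L\cap D\subseteq E$. The set $B=(f(Q)\cap\Nat)\setminus E$ is regular and contained in $L$, so it is disjoint from $D$. By Lemma \ref{lem.regular}(2) it is finite. Any pair $m'\leadsto m''$ of elements of $f(Q)$ has a member in $B$ or has both members in $E$. Since $0<m''-m'\leq N$ and the gaps of $E$ tend to infinity, there are only finitely many such pairs. Now let $m\in(L\setminus Q)\cap\Nat$. An $S$-sequence from $m$ to $Q$ stays in $L$ and so avoids $H$. By (J1) it is an increasing $\leadsto$-sequence, and its last step is one of those finitely many pairs. This bounds $m$. Hence $L\cap\Nat$ differs from $Q\cap\Nat$ by a finite set, and the claim follows.

Thus $L$ is an admissible fixpoint of $f$. Let $U$ be admissible with $U\subseteq f(U)$. A world in $U\setminus L$ is not in $Q$, so it has an $S$-successor in $U$, and this successor cannot be in $L$. So the admissible set $U\setminus L$ is contained in $\langle J\rangle(U\setminus L)$, and it is empty by Lemma \ref{lem.wf}. We conclude that $\sem{\theta}=L$.
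\end{proof}

\begin{lemma}\label{lem.adm}
Every formula in $\calL$ has an admissible value.
\end{lemma}
\begin{proof}
We use induction on the length of the formula. Literals, Boolean formulas and modal formulas are immediate. The value of a fixpoint formula of width at most $k$ is the value of its skeleton under an assignment of admissible sets, so Lemma \ref{lem.small} applies. Jump formulas are covered by Lemma \ref{lem.jump}, and their negations by taking complements.
\end{proof}

\subsection{\Kozs proofs of $\Phi_N$}

\begin{theorem}\label{thm.main}
Let $k\geq1$ and let $N>2^k$ be prime. The sequent $\Phi_N$ is valid, and every \Kozs proof of it contains a non-analytic cut on a formula outside $\calL_{k,N}$. In particular, this cut formula has a closed fixpoint subformula of width greater than $k$.
\end{theorem}
\begin{proof}
Validity is Lemma \ref{lem.valid}. Suppose that some proof of $\Phi_N$ has no such cut. By Lemmas \ref{lem.inL} and \ref{lem.adm}, all members of its sequents have admissible values in $\bbM$. By Proposition \ref{prop.sound}, all its sequents hold in $\bbM$. This contradicts Lemma \ref{lem.fails}.
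\end{proof}

\begin{corollary}\label{cor.main}
The systems \Kozm and \Kozsm are incomplete, and \RuCut is admissible in neither of them. They do not prove $\Phi_3$ even with analytic cuts and cuts on $\mathsf{CTL}$ formulas.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm.main} with $k=1$ and $N=3$. If \RuCut were admissible in one of the systems, that system would prove $\Phi_3$ by Theorem \ref{thm.wal}.
\end{proof}

\section{Variations}

The model $\bbM$ also applies to \Clo with restricted cuts, and to flat fixpoint logics.

\subsection{\Clo with cuts}

We recall what we need about \CloCut from \cite{Afshari2017,Kloibhofer2023}. Its sequents consist of annotated formulas $\phi^a$, where $a$ is a finite word of \emph{names} and each name belongs to one formal variable. It has the axiom $p,\overline p$ and the rules $\mathsf{R}_\lor$, $\mathsf{R}_\land$, $\mathsf{R}_{\mathsf w}$, $\mathsf{R}_\Box$ and \RuEta, which pass annotations on unchanged. Cut formulas have the empty annotation. There are two further rules.
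\begin{itemize}
	\item The rule $\mathsf{exp}$ infers $\phi_1^{b_1},\dots,\phi_n^{b_n}$ from $\phi_1^{a_1},\dots,\phi_n^{a_n}$ if each $a_i$ is a subword of $b_i$.
	\item The rule $\nu\text{-}\mathsf{clo}_\dx$ infers $\Gamma,\nu x.\phi^a$ from $\Gamma,\phi[\nu x.\phi/x]^{a\dx}$ and discharges assumptions $\Gamma,\nu x.\phi^{a\dx}$ above it. Here $\dx$ is a name for $x$ that is used by no other instance of the rule and does not occur in $\Gamma$.
\end{itemize}
The fixpoint rules also have side conditions on the order of names, which we do not need. A proof of $\Phi_N$ is a finite derivation with all assumptions discharged and with empty annotations at the root.

Call a formula \emph{flat} if all its fixpoint subformulas are closed. Formulas in \Clo are taken to be clean, so we may assume that in a flat formula no binder of a variable lies in the scope of another binder of the same variable.

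\begin{theorem}\label{thm.clo}
There is no \CloCut proof of $\Phi_N$ in which every cut is analytic or has a flat cut formula in $\calL_{k,N}$.
\end{theorem}
\begin{proof}
We follow the idea of the embedding of \Clo into \Kozsm in \cite{Afshari2017}. Suppose there is such a proof. Going upwards from the root, we see that all its formulas are flat, respect the convention on binders, and lie in $\calL$.

We shall attach a formula $\gamma_\dx\in\calL$ to each name $\dx$ in the proof. If $\dx_1,\dots,\dx_n$ are the names for $x$ in $a$, in order, put
\[
a_x(\psi)=\gamma_{\dx_1}\lor(\gamma_{\dx_2}\lor\dots(\gamma_{\dx_n}\lor\psi)\dots),
\]
which is $\psi$ if $n=0$. Let $\phi\mapsto\phi\tr{a}$ fix literals and variables and commute with all operators except $\nu$, where
\[
(\nu x.\phi)\tr{a}=a_x(\theta_a)\qquad\text{with}\qquad\theta_a=\nu x.\phi\tr{a}[a_x(x)/x].
\]
For an annotated sequent let $\Gamma^*=\{\phi\tr{a}\mid\phi^a\in\Gamma\}$. If $\Gamma$ is the set of side formulas of the instance $\nu\text{-}\mathsf{clo}_\dx$, put $\gamma_\dx=\overline{\Gamma^*}$. This is a recursion from the root upwards, because every name in $\Gamma$ is introduced below that instance.

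In a flat formula of $\calL$, replacing fixpoint subformulas by closed formulas does not change the width or the words of the surrounding fixpoints. With items 1 and 3 of Lemma \ref{lem.closure}, it follows by induction that all translations, all $\theta_a$ and all $\gamma_\dx$ lie in $\calL$. So their values are admissible and Proposition \ref{prop.sound} is available.

We show, from the leaves down, that every translated sequent holds in $\bbM$. A discharged assumption becomes $\Gamma^*,a_x(\overline{\Gamma^*}\lor\theta_{a\dx})$, which clearly holds. The rule $\mathsf{exp}$ follows from monotonicity. For \RuEta with $\eta=\nu$, note that $(\phi[\nu x.\phi/x])\tr{a}$ is the unfolding of $\theta_a$. So $\Gamma^*,\theta_a$ holds, and hence so does $\Gamma^*,a_x(\theta_a)$.

For $\nu\text{-}\mathsf{clo}_\dx$, the same observation shows that $\Gamma^*,\theta_{a\dx}$ holds. As $\phi$ contains no binder of $x$, we have $\phi\tr{a\dx}=\phi\tr{a}$. So the body of $\theta_{a\dx}$ arises from that of $\theta_a$ by substituting $\overline{\Gamma^*}\lor x$ for $x$. By the soundness of \RuInds the sequent $\Gamma^*,\theta_a$ holds, and hence so does $\Gamma^*,a_x(\theta_a)$.

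Every other rule translates into an instance of the same rule. The root translates into $\Phi_N$, which contradicts Lemma \ref{lem.fails}.
\end{proof}

\subsection{Other induction principles}

Given a polymodal formula $\gamma(x)$ that is positive in $x$ and has no other variables, extend polymodal logic by a constant $\sharp_\gamma$ denoting $\mu x.\gamma$. This is a flat modal fixpoint logic in the sense of Santocanale \& Venema \cite{Santocanale2010}. Its Kozen--Park axiomatisation $\mathbf{K}_\sharp(\gamma)$ adds to polymodal $\mathbf K$ the axiom $\gamma(\sharp_\gamma)\to\sharp_\gamma$ and the rule that infers $\sharp_\gamma\to\psi$ from $\gamma(\psi)\to\psi$. Completeness is proved in \cite{Santocanale2010,Schroeder2018} under syntactic restrictions on $\gamma$. For arbitrary $\gamma$, it is proved in \cite{Santocanale2010} for a system with additional axioms and rules. One cannot do without both the restrictions and the additions.

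\begin{proposition}\label{prop.flat}
There is a formula $\gamma(x)$ for which $\mathbf{K}_\sharp(\gamma)$ is incomplete.
\end{proposition}
\begin{proof}
Take three further diamonds $\dia_1,\dia_2,\dia_3$, and read $p,q,r$ as abbreviations for $\dia_1\top$, $\dia_2\top$, $\dia_3\top$. Let
\[
\gamma(x)=\neg\delta\land\Box(\neg p\lor x)\land\Box\Box\Box(\neg q\lor x).
\]
Then $\neg\sharp_\gamma$ denotes $\xi_3$. By Lemma \ref{lem.valid} the formula $r\to(\neg\sharp_\gamma\lor\dia\neg\sharp_\gamma\lor\dia\dia\neg\sharp_\gamma)$ is valid.

Take $\bbM$ for $N=3$. Interpret $\dia_1,\dia_2,\dia_3$ by the identity relations on $V(p)$, $V(q)$, $V(r)$, and interpret $\sharp_\gamma$ by $W$. Under admissible valuations all formulas have admissible values, and the fixpoint axiom holds trivially. If $U$ is admissible and $\gamma(U)\subseteq U$, then $W\setminus U\subseteq\langle J\rangle(W\setminus U)$, so $U=W$ by Lemma \ref{lem.wf}. Hence the fixpoint rule is sound too, and every theorem of $\mathbf{K}_\sharp(\gamma)$ is true everywhere under all admissible valuations. But the valid formula above is false at $0$.
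\end{proof}

\begin{remark}
Induction is sometimes formulated with an explicit invariant $\psi$: from $\Gamma,\psi$ and $\overline\psi,\phi[\psi/x]$ infer $\Gamma,\nu x.\phi$. This rule is derivable from \RuInd, weakening and a cut on $\psi$. By Theorem \ref{thm.main}, a proof of $\Phi_N$ in \Kozsm extended by this rule needs an invariant outside $\calL_{k,N}$.
\end{remark}

\begin{remark}
Our results rule out the candidate named in the third question of \cite{Kloibhofer2023}, but not every finitary cut-free calculus. For instance, J\"ager, Kretz \& Studer \cite{Jaeger2008} obtain a complete cut-free system in which a $\nu$-formula is inferred from finitely many of its approximants, their number depending on the sequent. That rule is justified by the small model property rather than by induction, and Proposition \ref{prop.sound} does not extend to it.
\end{remark}

\end{document}
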